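\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CW}{{\cal W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\sign}{sign}

\title{\bf Unitarity and a Sharp Exclusion Principle\\ for Higher Spin Gravity in AdS$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when the boundary excitations of higher spin gravity in AdS$_3$ can be quantized without states of negative norm. These excitations fill the vacuum representation of $\CW_\infty[\lambda]$, which truncates to $\CW_N$ at $\lambda=N$. Castro, Lepage-Jutier and Maloney derived the bound $c\ge N-1$ from modular invariance and the absence of null states. We drop both assumptions and find every pair $(c,\lambda)$ for which the vacuum representation is unitary. At finite $N$ the minimal models are the only unitary points below the bound. Away from the $\CW_N$ lines the unitary set consists of one curve, the free boson points, and a discrete series with $1<\lambda<2$ labelled by two integers. This last series extends to arbitrarily large $c$. It provides the only unitary quantizations of the classical algebras with $1<\lambda<2$.
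\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

A classical theory of gravity can carry far more light degrees of freedom than its quantum version has room for. Higher spin gravity in AdS$_3$ is a good place to study this restriction. Its gauge fields have only boundary excitations, and the norms of these are fixed by symmetry, exactly in Newton's constant. With fields of spin $2,\dots,N$ the symmetry is $\CW_N$, with classical central charge $c=3\ell/2G_3$ \cite{BH,HR,CFPT}. With an infinite tower it is $\CW_\infty[\lambda]$ \cite{GH,CFP,GGtri}.

Castro, Lepage-Jutier and Maloney \cite{CLM} compared the number of these excitations with Cardy's formula. They obtained the gravitational exclusion principle
\be\label{clm}
c\ge N-1~.
\ee
Their argument needs a modular invariant partition function, and it needs every linearized excitation to survive quantization. It does not constrain a theory in which enough excitations become null. They noted that the $\CW_N$ minimal models escape in this way, and left open whether anything else does. For an infinite tower their argument shows that null states are needed, but does not say which values of $c$ and $\lambda$ are possible.

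We will answer both questions using positivity of the norm alone. At fixed $c$, three values of $\lambda$ describe the same algebra \cite{GGtri}. When $c>0$ exactly one of them is real and greater than one, and we call it $\nu$. The exception is the linear algebra $\lambda=1$, for which $\nu$ is not defined. We assume that the spin three current is not null, which excludes the Virasoro case $\nu=2$.

\begin{theorem}
Let $c>0$. The vacuum representation of $\CW_\infty[\lambda]$ has no state of negative norm if and only if one of the following holds.
\begin{itemize}
\item[(a)] $\nu=N\ge3$ is an integer and $c\ge N-1$.
\item[(b)] $\nu=N\ge3$ is an integer and, for some integer $k\ge1$,
\be\label{mm}
c=(N-1)\left(1-\frac{N(N+1)}{(N+k)(N+k+1)}\right).
\ee
\item[(c)] $1<\nu<2$ and $c=c_*(\nu)\equiv 2(2\nu-1)/(2-\nu)$.
\item[(d)] For some integers $n,y\ge2$,
\be\label{new}
\nu=\frac{2n+y}{n+y}~,\qquad c=\frac{n(2n+y+1)(3n+2y-1)}{(n+y)(n+y-1)}~.
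\ee
\item[(e)] The algebra is the linear one and $c$ is an even integer.
\end{itemize}
\end{theorem}

In particular, a non-trivial unitary theory with $\CW_N$ symmetry either obeys \eqref{clm} or has the central charge \eqref{mm}. No other pattern of null states can rescue it. For an infinite tower the restriction is stronger, since at fixed non-integer $\nu$ the allowed central charges form a discrete set, which is empty if $\nu>2$.

Earlier results concern particular curves in the $(c,\lambda)$ plane. The Virasoro case is the theorem of Friedan, Qiu and Shenker \cite{FQS}. Unitarity in case (a) was proved for $N=3$ in \cite{CTW}, and recently for all $N$ by Kac, M\"oseneder Frajria and Papi \cite{KMP}, who leave the completeness of the list open already for $N=4$. A non-unitarity theorem for $\CW_N$ was published early on by Mizoguchi \cite{Miz}. We have not been able to check its scope, so we claim no priority for the statement at integer $\nu$ taken by itself. The unitary models in (b), (c) and (e) are known \cite{ACL,DPL,BK}, and unitary representations of the linear algebras were classified in \cite{KR,KL}. Bounds on the non-vacuum primaries in case (a) were found in \cite{AJ}.

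What is new here is the classification on the whole plane, including the identification of (d) as a series of unitary $\CW_\infty$ algebras. Our proof that (d) is unitary adapts a BRST argument of Bj\"ornsson and Hwang \cite{BjH}, which rests on \cite{FGZ}. Our proof that nothing else is unitary uses the plane partition basis of \cite{Pro,GGLP}, in which norms factorize. Bases of this kind have been used to study unitarity of Cherednik algebras \cite{ES}, and the use of crossings of null curves goes back to \cite{FQS}.

Section 2 collects the properties of the algebra that we need. In section 3 we find a negative norm state at every point missing from the list. In section 4 we show that the listed points are unitary and discuss their classical limits. The appendices contain the technical derivations.

\section{Higher spin algebras at finite central charge}

The quantum algebra was described in \cite{GGtri} and constructed by Linshaw \cite{Lin}. It is generated by the stress tensor $T$ and a spin three primary $W$ with two point coefficient $c/3$. The higher currents $W^{s}$ are defined recursively as the second order pole in $W\times W^{s-1}$. Ordered monomials in the creation modes of all the currents form a basis of the vacuum module $V$, whose character is
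\be\label{char}
\prod_{s\ge2}\prod_{m\ge s}(1-q^m)^{-1}~.
\ee
The structure constants are real polynomials in $c$ and one further parameter $\xi$, which is called $\lambda$ in \cite{Lin}. It is related to the coupling of two spin three currents to the spin four current by
\be
(C_{33}^4)^2=\frac{64}{3}(c+2)\left(\frac{8}{5c+22}-\xi\right).
\ee
In a unitary theory $c$ and $\xi$ are therefore real.

Let $G_L(c,\xi)$ be the Gram matrix of the monomials at level $L$, with $L_m^\dagger=L_{-m}$ and $W_m^\dagger=W_{-m}$. Its entries are real polynomials, which we sometimes continue to complex parameters. A real point is \emph{unitary} if every $G_L$ is positive semi-definite. Null states are allowed.

For $\xi\ne0$ the three equivalent values $\lambda_i$ of $\lambda$ are determined by
\be\label{tri}
\sum_{i<j}\lambda_i\lambda_j=0~,\qquad \prod_i(\lambda_i-1)=c~,\qquad \prod_i(\lambda_i-2)=\frac1\xi~.
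\ee
They are the roots of $f(\lambda)=\lambda^3-s_1\lambda^2-s_3$, where
\be\label{s13}
s_1=\frac{1+(7-c)\xi}{3\xi}~,\qquad s_3=\frac{(4c-4)\xi-1}{3\xi}~.
\ee
Since $f(1)=-c<0$, an odd number of roots lie in $(1,\infty)$. The first equation in \eqref{tri} forbids three, so there is exactly one, $\lambda_1=\nu$. Since $f(2)=-1/\xi$, we have $\nu>2$ for $\xi>0$ and $1<\nu<2$ for $\xi<0$. Conversely
\be
\xi=\frac{\nu^2-1}{(\nu-2)\big(3\nu^2-\nu-2+c(\nu+2)\big)}~,\qquad
\lambda_2\lambda_3=\frac{\nu(c-\nu+1)}{\nu^2-1}~.
\ee
The line $\xi=0$ is the linear algebra. At $\nu=N\ge3$ the algebra $\CW_N$ is a quotient of $V$, and the two agree up to level $N$ \cite{Lin}.

We will also need the classical limit, in which $c\to\infty$ at fixed $x=c\xi$. The determinant of $G_L(c,x/c)$ is a Laurent polynomial in $c$. Write its leading term as $c^{d_L}q_L(x)$, with $q_L$ a polynomial. Then
\be\label{classical}
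q_L(x)=C_L\prod_{j=3}^{L-1}\Big[1+\tfrac13(j^2-4)(1-x)\Big]^{m_j}~,\qquad C_L>0~.
\ee
Here $m_j$ is the total number of modes of spin greater than $j$ in the monomials of level $L$. In particular $m_{L-1}=1$.

To derive this, set $\nu=N\ge L$, so that $x\to x_N=(N^2-1)/(N^2-4)$. At large $c$ the primary currents of $\CW_N$ become free oscillators, with norms given by the trace form of $sl(N)$ \cite{GH,CFP}. The primary which equals $W^s$ up to terms built from lower spins has two point coefficient
\be
c\prod_{j=3}^{s-1}\frac{N^2-j^2}{N^2-4}
\ee
at leading order, up to a positive constant independent of $N$. Replacing the $W^s$ by these primaries is a unitriangular change of the monomial basis. The bracket in \eqref{classical} equals $(N^2-j^2)/(N^2-4)$ at $x=x_N$. So \eqref{classical} holds at infinitely many $x_N$, and hence identically.

\section{Norms of the boundary states}

\subsection{Plane partitions}

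Call a point \emph{regular} if $\xi\neq0$ and $s_3\ne0$. This omits the two curves $\xi=0$ and $c=\nu-1$. At a regular point we can write
\be
\lambda_i=-\frac{K}{h_i}~,\qquad h_1+h_2+h_3=0~,
\ee
where $(h_i,K)$ is fixed up to an overall scale. Set $\sigma=h_1h_2h_3$ and $\psi_0=K/\sigma$. We adjoin a decoupled current with $[J_m,J_n]=\psi_0\,m\,\delta_{m+n,0}$ and vacuum Fock space ${\cal F}$. The natural bilinear form on $V\otimes{\cal F}$ at level $L$ is
\be\label{BG}
B_L=\bigoplus_{j=0}^L G_{L-j}\otimes {\cal F}_j~,
\ee
where ${\cal F}_j$ is the Fock space form at level $j$. The forms ${\cal F}_j$ are non-degenerate, and they are positive if $\psi_0>0$. By \eqref{char}, the dimension $p_L$ of level $L$ is the number of plane partitions with $L$ boxes.

Define
\be\label{D}
D=\gamma W_0+\frac1{\psi_0}\sum_{m}J_{-m}L_m+\frac{1}{6\psi_0^2}\sum_{l,m}:\!J_{-l-m}J_lJ_m\!:+\frac\sigma2\sum_{m>0}mJ_{-m}J_m~,
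\ee
with $\gamma^2=1/(8\xi\psi_0)$. Let $e_0=J_{-1}$ and $e_{j+1}=[D,e_j]-\frac K2e_j$, and let $-f_j$ be the transpose of $e_j$. A box $b=(x_1,x_2,x_3)\in\Z_{\ge0}^3$ has content $h(b)=\sum x_ih_i$. We call $h$ \emph{resonant} if $h_1/h_2$ is rational. We use two results from \cite{Pro,GGLP}.\footnote{For $\nu=N$ the first is a theorem of \cite{SV,MO}. It extends to all regular points because, between fixed levels, the relations are algebraic identities in the parameters which hold for all large $N$. The second is the Yangian version of the MacMahon module of \cite{FJMM}. Equation \eqref{D} follows from (3.12), (3.22), (3.37) and (3.41) of \cite{GGLP}.}

\begin{itemize}
\item[(Y1)] The operators $e_j$, $f_j$ and $\psi_{j+l}=[e_j,f_l]$ obey the relations of the affine Yangian of $gl(1)$, and $D=(2\psi_3+K\psi_2)/12$. The vacuum is killed by the $f_j$, and on it $\psi(u)=1+\sigma\sum\psi_ju^{-j-1}$ equals $1+K/u$.
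\item[(Y2)] For non-resonant $h$ and generic $K$, the space $V\otimes{\cal F}$ has an orthogonal basis $|\Lambda\rangle$ labelled by plane partitions. On it $\psi(u)$ has eigenvalue
\be
\psi_\Lambda(u)=\frac{u+K}{u}\prod_{b\in\Lambda}\varphi\big(u-h(b)\big)~,\qquad \varphi(u)=\prod_i\frac{u+h_i}{u-h_i}~.
\ee
The operator $e_j$ adds a box $b$ with $h(b)^j$ times the amplitude for $e_0$. The amplitudes for $e_0$ to add $b$ and for $-f_0$ to remove it again have the non-zero product $\sigma^{-1}{\rm Res}_{u=h(b)}\psi_\Lambda$, taken at a simple pole.
\end{itemize}

Normalize $|\Lambda\rangle$ by choosing an order in which to add its boxes, and applying $e_0$ and projecting at each step. Its norm $N_\Lambda$ is then the product of the successive residues. Exchanging two steps multiplies the vector by $\varphi(h(b)-h(b'))^{\pm1}$. So the sign of $N_\Lambda$ at real parameters does not depend on the order, and the matrix elements of $e_j$ do not depend on $K$. We have
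\be\label{norm}
N_\Lambda=R_\Lambda(h)\prod_{b\in\Lambda}\big(h(b)+K\big)~,
\ee
where $R_\Lambda$ is finite and non-zero for non-resonant $h$.

We will only need the signs of flat partitions. Let $h$ be real and non-resonant. Suppose that $\Lambda$ lies in the plane $x_j=0$, and that the two $h_i$ along this plane have opposite signs. We show in appendix \ref{A1} that
\be\label{flat}
\sign N_\Lambda=\sign\prod_{b\in\Lambda}\frac{h(b)+K}{h(b)-h_j}~.
\ee

Call $b$ \emph{null} if $h(b)+K=0$, that is, if $\sum x_i/\lambda_i=1$. These equations define the truncation curves of \cite{Pro,PR}. Write $[b]$ for the smallest plane partition containing $b$. Its size $\prod(x_i+1)$ is the \emph{level} of $b$. Let $Z_L(P)$ be the set of plane partitions of size $L$ which contain a box that is null at the point $P$.

The basis $|\Lambda\rangle$ can break down at resonant points. These include all the points in (b) and (d), so further unitary points could be hiding among them. The following two lemmas, proved in appendices \ref{A2} and \ref{A3}, control the resonant and the non-regular points. By the \emph{inertia} of a real form we mean its numbers of positive and negative directions.

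\begin{lemma}\label{L1}
Let $P$ be a regular point.
\begin{itemize}
\item[(i)] $G_0,\dots,G_L$ are all non-degenerate at $P$ if and only if no box of level at most $L$ is null there. Here $P$ may be complex.
\item[(ii)] Suppose $h_i$, $K$ and $\gamma$ are real. Near $P$ the inertia of $B_L$ is that of a sum $B'\oplus B''$ of continuously varying real forms, with $B'$ non-degenerate. At non-resonant points, $B'$ and $B''$ are equivalent to the diagonal forms with entries $N_\Lambda$, for $\Lambda\notin Z_L(P)$ and $\Lambda\in Z_L(P)$ respectively.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L2}
Every $G_L$ is non-degenerate at $c=\nu-1>0$ if $\nu\notin\Z$, and at $\xi=0$ if $c\notin2\Z$.
\end{lemma}

Part (ii) of Lemma \ref{L1} has two consequences, under the same reality conditions.
\begin{itemize}
\item[(A)] Suppose $\Lambda$ has size $L$ and contains no null box at $P$. If $N_\Lambda<0$ at non-resonant points arbitrarily close to $P$, then $B_L$ has a negative direction at $P$. This is because the inertia of $B'$ is locally constant.
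\item[(B)] The inertia of $B_L$ is constant along any path on which $Z_L$ is constant and non-resonant points are dense. This is because $B''$ vanishes at those points, and hence along the path.
\end{itemize}

\subsection{The region $\nu>2$, $c<\nu-1$}\label{S32}

This is the region where the bound \eqref{clm} fails. Here $\lambda_2\lambda_3<0$, and $c>0$ puts the positive one of these roots below $1$. We may therefore take
\be
h=(1,\,a,\,-a-1)~,\qquad K=-\nu~,\qquad a=\nu+k~,
\ee
with $k>0$ real. The central charge is \eqref{mm} with $N$ replaced by $\nu$. Both $\psi_0$ and $\xi$ are positive, so $\gamma$ is real and ${\cal F}$ is positive. A negative direction of $B_L$ thus gives a negative norm state in $V$ at level at most $L$.

Suppose first that $k$ is not an integer, and let $\bar k=\lceil k\rceil$. Take the rectangle $\Lambda=[(0,\bar k+1,\bar k)]$. By \eqref{flat}, a box contributes the sign of
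\be
\frac{h(b)-\nu}{h(b)-1}~,\qquad h(b)=ad-x_3~,\quad d=x_2-x_3~.
\ee
If $d\le0$ then $h(b)\le0$, and the ratio is positive. If $d\ge1$ and $x_3<\bar k$ then $h(b)>a-k=\nu$, and it is again positive. The only remaining box is the corner, whose content $\nu+k-\bar k$ lies strictly between $1$ and $\nu$. Exactly one factor is negative and none vanishes. By (A) there is a negative norm state at level at most
\be\label{ghostlevel}
(\bar k+1)(\bar k+2)~.
\ee

Now suppose that $k$ is an integer but $\nu$ is not. Let $M=\lceil\nu\rceil$, so that $M<a$, and take the row $[(M,0,0)]$ in the plane $x_2=0$. Its factors are $(x_1-\nu)/(x_1-a)$ for $x_1=0,\dots,M$. Only the last is negative, and (A) applies again. This leaves only case (b).

\subsection{The region $\nu>2$, $c\ge\nu-1$}

Whenever $c>\nu-1$ we have $\lambda_2\lambda_3>0$ and can take
\be\label{tpar}
h=(1,\,-t,\,t-1)~,\qquad K=-\nu~,\qquad c=(\nu-1)\left(1+\frac{\nu(\nu+1)}{t(1-t)}\right).
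\ee
Since $t(1-t)>0$, either $0<t<1$ or ${\rm Re}\,t=\frac12$. Taking the real part of $h(b)=\nu$ shows that a null box has $x_1\ge\nu$.

Fix an integer $M\ge3$ and consider the strip $M-1<\nu<M$, $c\ge\nu-1$. The only box with $x_1\ge\nu$ and level at most $M+1$ is $(M,0,0)$, and it is not null. By Lemmas \ref{L1}(i) and \ref{L2}, $\det G_{M+1}$ has no zero in the strip. At large $c$ the brackets in \eqref{classical} are $(\nu^2-j^2)/(\nu^2-4)$. Only the one with $j=M$ is negative, and it occurs once. Hence $\det G_{M+1}<0$ throughout the strip. This leaves only case (a).

\subsection{The region $1<\nu<2$}

In this range all the classical norms are positive, so any obstruction is a quantum effect. We begin with $c>c_*(\nu)$. In \eqref{tpar} this means $t(1-t)<(\nu-1)(2-\nu)$. So $t$ is real, and we can choose it with $1-t<\min(\nu-1,2-\nu)$. Set $n=(\nu-1)/(1-t)$ and $y=(2-\nu)/(1-t)$. After a rescaling,
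\be\label{ny}
h=(n+y,\;1-n-y,\;-1)~,\qquad K=-(2n+y)~.
\ee
Now $\nu$ and $c$ are given by \eqref{new} with real $n,y>1$. We must show that $n$ and $y$ are integers.

Both $\psi_0$ and $\xi$ are negative. Thus $\gamma$ is real but ${\cal F}$ is indefinite, and a negative $N_\Lambda$ does not by itself imply a negative norm in $V$. We will instead follow how the inertia changes.

Let $P=(n,y)$ be a non-integer point, and let $P_0=(\bar n,\bar y)=(\lceil n\rceil,\lceil y\rceil)$. Two boxes are relevant,
\be
b_1=(2,0,\bar y)~,\qquad b_2=(\bar n+1,\bar n,0)~.
\ee
The first is null exactly when $y=\bar y$, and the second exactly when $n=\bar n$.

\paragraph{Signs near $P_0$.}
At non-resonant points near $P_0$ we claim that
\be\label{signs}
\sign N_{[b_1]}=\sign(y-\bar y)\ \ {\rm if}\ \bar n\ge2~,\qquad
\sign N_{[b_2]}=\sign(n-\bar n)\ \ {\rm if}\ \bar y\ge2~.
\ee
For $[b_1]$ the factors in \eqref{flat} are
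\be
\frac{(n+y)(x_1-2)+y-x_3}{(n+y)(x_1+1)-1-x_3}~.
\ee
The denominators are positive because $\bar n\ge2$. The $2(\bar y+1)$ numerators with $x_1\le1$ are negative, and their signs cancel in pairs. The others are $y-x_3$, which is positive for $x_3<\bar y$. This proves the first claim.

For $[b_2]$ put $d=x_1-x_2$. The factors are
\be
\frac{(n+y)(d-1)+x_2-n}{(n+y)d+x_2+1}~.
\ee
They are positive for $d\ge2$. They are also positive for $d\le-1$, where $\bar y\ge2$ makes the denominator negative. There are $\bar n+1$ negative factors with $d=0$, and $\bar n$ negative factors with $d=1$ and $x_2<\bar n$. The corner has the sign of $\bar n-n$. This proves the second claim.

\paragraph{Other null boxes.}
On the segment from $P$ to $P_0$, every null box is coordinatewise at least as large as $b_1$ or $b_2$. To see this we may assume that one coordinate vanishes, since subtracting $(1,1,1)$ preserves the content. We use only $n,y>0$ and $n+y>2$.
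\begin{itemize}
\item If $x_1=0$ then $h(b)\le0$, so $b$ is not null.
\item If $x_2=0$, the null condition is $x_3=y+(x_1-2)(n+y)$. Either $b=b_1$, or $x_1\ge3$ and $x_3>y+2>\bar y$.
\item If $x_3=0$, it is $x_2=n+(1-d)(n+y)$ with $d=x_1-x_2$. Either $d=1$ and $b=b_2$, or $d\le0$ and $x_1,x_2\ge2n+y>\bar n+1$.
\end{itemize}

\paragraph{The jump in the inertia.}
Call $b_i$ \emph{active} if it is not null at $P$. At least one of the two is active. An active box is null on the segment only at $P_0$, while an inactive one is null on the whole line. Let $L$ be the smallest level of an active box.

Take any point of the segment other than $P_0$. By the previous paragraph, a partition of size at most $L$ contains a null box there if and only if it contains an inactive $b_i$. At $P_0$ the only additional such partitions are the $[b_i]$ with $b_i$ active and of level $L$. By continuity and \eqref{signs}, the description away from $P_0$ persists if we prolong the segment slightly past $P_0$, to a point $P'$.

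Non-resonant points are dense on the segment, since $n+y$ varies. By (B), the inertia of $B_l$ for $l<L$ is the same at $P$ and $P'$. By \eqref{BG} and induction, so is that of $G_l$. Also by (B), the inertia of $B_L$ is constant on each side of $P_0$.

Now apply Lemma \ref{L1}(ii) at $P_0$. At nearby non-resonant points of the segment, the only non-zero entries of $B''$ are the $N_{[b_i]}$ with $b_i$ active and of level $L$. By \eqref{signs} they are negative on the side of $P$ and positive on the side of $P'$. So $B_L$ has more negative directions at $P$ than at $P'$. By \eqref{BG} the same is true of $G_L$, and $P$ is not unitary. For $c>c_*$ this leaves only case (d).

\paragraph{Smaller central charges.}
The same argument applies to $P=(2,1-\epsilon)$ for small $\epsilon>0$. There only $b_1=(2,0,1)$ is active, so $G_6$ has a negative direction. This point lies in the connected region
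\be\label{low}
1<\nu<2~,\qquad \tfrac12\le c<c_*(\nu)~.
\ee
No box of level at most six is null in this region. Up to permutations, such boxes are $(j,0,0)$, $(1,1,0)$ and $(2,1,0)$. The first requires some $\lambda_i=j$, so that $c=0$ or $\nu\ge2$. The second gives $c=-2$. The third gives
\be
\{\lambda_i\}=\Big\{\rho,\ \frac{\rho}{\rho+1},\ -\frac{\rho}{\rho+2}\Big\}~,\qquad c=\frac{2(\rho-1)}{\rho+2}
\ee
for some $\rho$. If $c\ge\frac12$, then either $\rho\ge2$ and $\nu\ge2$, or $\rho<-2$ and $c=c_*(\nu)$.

By Lemmas \ref{L1}(i) and \ref{L2}, $G_6$ is non-degenerate throughout \eqref{low}. It therefore has a negative direction everywhere in that region. The range $0<c<\frac12$ is excluded by the Virasoro algebra alone \cite{FQS}. For $c\le c_*$ this leaves only case (c).

\subsection{The linear algebra}

Finally let $\xi=0$ and $c\notin2\Z$, and approach this point from $\xi>0$ at fixed $c$. Then $\nu\to\infty$, so we are in the region of section \ref{S32}, and $k\to c/2$. For small $\xi$ there is a negative norm state at a level bounded by the fixed number \eqref{ghostlevel}. By Lemma \ref{L2} it persists at $\xi=0$. This leaves only case (e), and completes the proof that the conditions of the theorem are necessary.

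\section{Unitary models and the classical limit}

It remains to show that every point on the list is unitary. Case (a) is Theorem 1.2 of \cite{KMP}, which states that the simple principal $W$-algebra of a simply laced Lie algebra is unitary when $c$ is at least the rank. Case (b) is realized by the unitary coset $su(N)_k\oplus su(N)_1/su(N)_{k+1}$ \cite{ACL}. Case (e) is the limit of (b) as $N\to\infty$ at fixed $k$, and positive semi-definiteness is preserved in limits.

Cases (c) and (d) are realized by the non-compact coset
\be\label{coset}
\frac{su(n,1)_{-\kappa}}{u(n)}~,\qquad \kappa=2n+y~.
\ee
Case (c) is $n=1$ with any real $y>0$, the parafermion theory of \cite{DPL,BK}. Case (d) has integer $n,y\ge2$. We prove unitarity for both in appendix \ref{AB}. The reason that $y$ should be an integer is easy to state. Gauging $su(n)$ at level $-\kappa$ requires an auxiliary current algebra at level $\kappa-2n=y$, which is unitary only at integer level. Section 3 shows that the coset itself fails to be unitary at non-integer $y>1$.

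Every point on the list has null states in $V$. In (a) and (b) the current of spin $N+1$ decouples. In (c) and (d) the box $(n+1,n,0)$ is null, and (e) is the limit $y\to\infty$ of these. The conclusion of \cite{CLM} that an infinite tower must lose some of its linearized states therefore follows from unitarity alone. The obstruction can also appear much earlier than state counting suggests. For $c=24$ and very large $N$, the conflict with the modular invariant partition function considered in \cite{CLM} arises at dimensions of order $10^5$. In that regime $k$ is slightly larger than $12$, and \eqref{ghostlevel} gives a negative norm state by level $210$.

We can now ask which classical theories are limits of unitary quantum ones. In the classical limit $x=(\lambda^2-1)/(\lambda^2-4)$, and all the brackets in \eqref{classical} are positive for $0<\lambda<2$. The range $0<\lambda<1$ is reached by the 't Hooft limit of the minimal models \cite{GG}, in which $c\simeq N(1-\lambda^2)$. The range $1<\lambda<2$ has $x<0$, so it can only be approached through (c) or (d). On the curve (c), $c\to\infty$ forces $\nu\to2$. In the series (d) we can send $n,y\to\infty$ at any fixed ratio, which gives
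\be
\lambda=\frac{2n+y}{n+y}\in(1,2)~,\qquad \frac{3\ell}{2G_3}\simeq c\simeq(2n+y)(\lambda^2-1)~.
\ee
Thus every classical algebra with $1<\lambda<2$ is a limit of unitary quantum algebras, and (d) is the only way to reach it. Both the coupling and the AdS radius in Planck units are quantized. By Lemma \ref{L1}(i) and the list of null boxes in section 3.4, the first null state is at level $\min\{3(y+1),(n+1)(n+2)\}$. This is of order $c$, so the restriction cannot be seen at any fixed level as $c\to\infty$.

Our theorem concerns the vacuum sector. It gives a necessary condition on every unitary theory with this symmetry, whatever its matter content, and no stronger condition follows from vacuum norms. We have not shown that the algebras in (a), (c) or (d) occur in modular invariant theories with a normalizable vacuum. For $c>N-1$ this is the question raised in \cite{AJ}, and the series (d) gives a new setting in which to ask it.

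\appendix

\section{Properties of the Gram matrices}

\subsection{Signs of flat partitions}\label{A1}

This computation is the familiar positivity of the norms of Jack polynomials. Let the weights along the plane be $\alpha$ and $-\beta$, with $\alpha,\beta>0$, so that $h_j=\beta-\alpha$. Let $a$ run over the boxes which can be added to $\Lambda$ within the plane, and $r$ over those which can be removed. Then
\be\label{corner}
\psi_\Lambda(u)=\frac{u+K}{u-h_j}\prod_a\frac{u-h(a)-h_j}{u-h(a)}\prod_r\frac{u-h(r)+h_j}{u-h(r)}~.
\ee
This holds for the empty partition. Now add a box $b$, and put $v=u-h(b)$. The box passes from addable to removable, which gives a factor $(v+h_j)/(v-h_j)$. For each direction in the plane, either one neighbour becomes addable or one ceases to be removable. In either case the two directions give the factors $(v-\beta)/(v-\alpha)$ and $(v+\alpha)/(v+\beta)$. The product of the three is $\varphi(v)$, which proves \eqref{corner} by induction.

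Taking the residue at an addable box $b$ gives
\be
\frac{N_{\Lambda+b}}{N_\Lambda}=\frac{h(b)+K}{h(b)-h_j}\cdot\frac1{\alpha\beta}\prod_{a\ne b}\frac{h(b)-h(a)-h_j}{h(b)-h(a)}\prod_r\frac{h(b)-h(r)+h_j}{h(b)-h(r)}~.
\ee
For another addable box, $h(b)-h(a)=\pm(p\alpha+q\beta)$ with integers $p,q\ge1$. Subtracting $h_j$ does not change its sign. For a removable box, $h(b)-h(r)$ is either $p\alpha+q\beta$ with $p\ge1$, $q\ge0$, or $-(p\alpha+q\beta)$ with $p\ge0$, $q\ge1$. Adding $h_j$ does not change its sign. All factors after the first are therefore positive, which proves \eqref{flat}.

\subsection{Resonant points}\label{A2}

We first show that the polynomial $\Delta_L=\prod_{l\le L}\det G_l$ does not vanish identically on any of the curves
\be\label{curves}
\xi=0~,\qquad s_3=0~,\qquad s_1^3=Cs_3\quad(C\ {\rm constant})~.
\ee
By \eqref{s13} these are the zero sets of the polynomials
\be
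\xi~,\qquad (4c-4)\xi-1~,\qquad \big(1+(7-c)\xi\big)^3-9C\xi^2\big((4c-4)\xi-1\big)~.
\ee
Their leading coefficients in the classical limit are $x$, $4x-1$ and $(1-x)^3$. If $\Delta_L$ vanished on one of the curves, the corresponding polynomial would divide a power of $\Delta_L$. Some $q_l$ would then vanish at $x=0$, $\frac14$ or $1$. This contradicts \eqref{classical}, which is positive for $x\le1$.

\paragraph{A spanning set.}
At a regular point, words in the $e_j$ acting on the vacuum span $V\otimes{\cal F}$. Indeed, $e_1$ and $-f_1$ are the total Virasoro modes $L^{\rm tot}_{\mp1}$, and their commutators with $J_{\mp1}$ give every $J_m$. The commutator $[D,J_m]$ is $-mL_m$ plus terms in $J$ alone. A Yangian submodule is thus stable under the $J_m$ and $L_m$. By \eqref{D} it is stable under $W_0$, and hence under all $W_m$. So the vacuum is cyclic, and the Yangian relations move all $f_j$ and $\psi_j$ to the right.

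To the monomial $F=z_1^{j_1}\cdots z_L^{j_L}$ assign the state $|F\rangle=e_{j_L}\cdots e_{j_1}|0\rangle$, and extend linearly to all polynomials. By (Y1), the inner product $B(F,F')$ of two such states is a polynomial in the $h_i$ and $\psi_0=K/\sigma$.

\paragraph{The dependence on $K$.}
For non-resonant $h$ and generic $K$ write $|F\rangle=\sum F_\Lambda|\Lambda\rangle$. The coefficients $F_\Lambda$ do not depend on $K$, and the map $F\mapsto(F_\Lambda)$ is onto. By (Y2), multiplying $F$ by a symmetric polynomial multiplies $F_\Lambda$ by the value of that polynomial on the contents of $\Lambda$.

Let $B_\infty$ be the coefficient of $K^L$ in $B$. By \eqref{norm}, $B_\infty(F,F')=\sum R_\Lambda F_\Lambda F'_\Lambda$, and
\be\label{factor}
B(F,F')=B_\infty(F,\Pi F')=B_\infty(\Pi F,F')~,\qquad \Pi=\prod_{i=1}^L(z_i+K)~.
\ee
By continuity, \eqref{factor} holds for all $K$ and all $h$ with $\sigma\neq0$.

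The form $B_\infty$ has rank $p_L$ at non-resonant $h$, and so has rank at most $p_L$ everywhere. Now fix a resonant $h$. It is real up to scale, so $\sigma_2=\sum_{i<j}h_ih_j$ is non-zero. As $K$ varies, $(c,\xi)$ sweeps out a dense subset of the curve $s_1^3=Cs_3$ with $C=\sigma_2^3/\sigma^2$. We have seen that $\Delta_L$ does not vanish identically there, so $B$ has rank $p_L$ for some $K$. By \eqref{factor}, so does $B_\infty$. Its rank is therefore $p_L$ for every $h$ with $\sigma\ne0$.

\paragraph{Proof of Lemma \ref{L1}.}
Since the rank is constant, the polynomials modulo the kernel of $B_\infty$ form a vector bundle of rank $p_L$ over the space of $h$. On this bundle $B_\infty$ is non-degenerate, and $\Pi$ is a self-adjoint operator depending continuously on $h$ and $K$. Its eigenvalues, with multiplicity, are
\be
\prod_{b\in\Lambda}\big(h(b)+K\big)~,\qquad |\Lambda|=L~.
\ee
This is clear at non-resonant points, and holds elsewhere by continuity of the characteristic polynomial.

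The states $|F\rangle$ span level $L$. So $B_L$ has the same rank as $B_\infty(\cdot,\Pi\,\cdot)$, and it is non-degenerate exactly when no eigenvalue vanishes. With \eqref{BG} this proves (i).

If $h_i$, $K$ and $\gamma$ are real, real polynomials give real states, so the two forms also have the same inertia. Near $P$, split the bundle into two spectral subspaces of $\Pi$, according to whether the eigenvalue is non-zero or zero at $P$. These subspaces are real and vary continuously. They are orthogonal because $\Pi$ is self-adjoint. The restrictions of $B_\infty(\cdot,\Pi\,\cdot)$ to them are the forms $B'$ and $B''$ of (ii).

\subsection{Non-regular points}\label{A3}

The complex zero set of $\Delta_L$ is a union of irreducible curves. By \eqref{curves}, neither of the two non-regular curves is among them. By Lemma \ref{L1}(i), every zero of $\Delta_L$ is therefore a limit of regular points at which some fixed box is null. Using $\sum1/\lambda_i=0$, the null condition is
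\be\label{wall}
\frac{x_1-x_3}{\lambda_1}+\frac{x_2-x_3}{\lambda_2}=1~.
\ee

As we approach $c=\nu-1$ we have $\lambda_1\to\nu$ and $\lambda_2\to0$. Then \eqref{wall} forces $x_2=x_3$, and $\nu=x_1-x_3$ is an integer.

As $\xi\to0$ we have $s_1\to\infty$. Writing $f=\lambda^3-c-1-s_1(\lambda^2-1)$, we can label the roots so that $(\lambda_1,\lambda_2,\lambda_3)\to(\infty,1,-1)$. By \eqref{tri}, $\lambda_1(\lambda_2-1)\to-c/2$. Now \eqref{wall} forces $x_2-x_3=1$, and then $x_1-x_3=\lambda_1(\lambda_2-1)/\lambda_2\to-c/2$. So $c$ is an even integer. This proves Lemma \ref{L2}.

\section{Unitarity of the non-compact coset}\label{AB}

We follow the method of \cite{FGZ,BjH}, in which a signature is compared with an Euler characteristic. Since other sectors of such models can be non-unitary \cite{BjH2}, we give the argument for the vacuum sector in full. Let $y>0$, with $y$ an integer if $n\ge2$, and let $\kappa=2n+y$.

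\subsection{Positivity of the commutant}

Write $sl(n+1)=\fk\oplus\fp$ with $\fk=gl(n)$. Let $U$ be the universal vacuum module at level $-\kappa$, with the Hermitian form defined by $su(n,1)$. It is irreducible for all real $\kappa>n+1$, because the shifted level is negative \cite{GK}. The signature of each weight space can therefore be computed at $\kappa\to\infty$. There the currents become free oscillators, of negative norm along $\fk$ and positive norm along $\fp$. The generating function of signatures is
\be
\prod_{m\ge1}\prod_{\alpha}(1+q^me^\alpha)^{-1}\prod_{\beta}(1-q^me^\beta)^{-1}~,
\ee
where $\alpha$ and $\beta$ run over the weights of $\fk$ and $\fp$, with multiplicity.

Let $A$ be the integrable vacuum module of $su(n)_y$, tensored with the vacuum module of a $u(1)$ current whose level is opposite to that in $U$. Its form is positive definite. Add ghosts ${\sf b}^a_m,{\sf c}^a_m$ with $m\ne0$, for a Hermitian basis of $\fk$, with $({\sf b}^a_m)^\dagger={\sf b}^a_{-m}$ and $({\sf c}^a_m)^\dagger={\sf c}^a_{-m}$. Let ${\cal C}$ be the $\fk$-invariant subspace of the tensor product of $U$, $A$ and the ghost Fock space. It is finite dimensional at each level, and its form is non-degenerate.

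The total $\fk$ current $X^a$ on $U\otimes A$ has level $-2n$ for $su(n)$ and level $0$ for $u(1)$. These are the values at which the relative BRST operator
\be
Q=\sum{\sf c}^a_{-m}X^a_m-\frac i2f^{abc}\sum:\!{\sf c}^a_{-m}{\sf c}^b_{-l}{\sf b}^c_{m+l}\!:
\ee
is nilpotent on ${\cal C}$ \cite{FGZ}. The sums run over non-zero modes. Since $Q$ is Hermitian, $\ker Q=({\rm im}\,Q)^\perp$. The cohomology $H$ thus inherits a non-degenerate form with the same signature as ${\cal C}$. This form pairs ghost numbers $j$ and $-j$.

Next we show that $H$ lies at ghost number zero. Filter ${\cal C}$ by the energy carried by the ${\sf c}$ creation modes, which $Q$ cannot lower. The part of $Q$ that preserves this energy is a sum of two differentials acting on separate tensor factors. One computes the homology of the negative modes of $\fk$ with coefficients in $U\otimes A$, and involves the ${\sf b}$ excitations. The other computes the cohomology of the positive modes with trivial coefficients, and involves the ${\sf c}$ excitations.

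By the Poincar\'e--Birkhoff--Witt theorem, $U$ is free over the negative modes of $\fk$, and hence so is $U\otimes A$. The first differential therefore has homology only in degree zero. Taking $\fk$-invariants is exact, so $H^j=0$ for $j<0$. The pairing then gives $H^j=0$ for $j>0$.

For each $m$ and $\alpha$, the ghosts contribute $(1+q^me^\alpha)(1-q^me^\alpha)$ to the signature and $(1-q^me^\alpha)^2$ to the Euler characteristic. Before projecting onto invariants, both generating functions are therefore equal to
\be
{\rm ch}\,A\ \prod_{m\ge1}\prod_\alpha(1-q^me^\alpha)\prod_\beta(1-q^me^\beta)^{-1}~.
\ee
The projection is the same integral over $U(n)$ in both cases. So at each level the signature of $H=H^0$ equals its dimension, and $H$ is positive definite.

If $v\in U$ commutes with the $\fk$ currents, then $v$ tensored with the auxiliary and ghost vacua is $Q$-closed and has the same norm as $v$. Hence the form on the commutant is positive semi-definite.

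\subsection{Identification of the algebra}

For generic $\kappa$, the commutant is a quotient of $V$ with
\be
\{\lambda_i\}=\Big\{\frac{\kappa}{\kappa-n},\ -\frac{\kappa}{\kappa-n-1},\ -\kappa\Big\}~;
\ee
see section 8 of \cite{Lin}. These are the parameters \eqref{ny}. To use this at a particular $\kappa$, we must check that the spin three current does not degenerate there.

As a module over the $\fk$ currents, $U$ is filtered by Weyl modules built on monomials in the $\fp$ modes. Up to level three, the $u(1)$-neutral monomials contain at most two such modes, so they transform as singlets or adjoints of $su(n)$. The Sugawara operator $L_0^{\fk}$ on the neutral subspace therefore has eigenvalues in
\be
\Z_{\ge0}\ \cup\ \Big(\Z_{\ge0}-\frac{n}{n+y}\Big)~.
\ee
For every real $y>0$ all of these exceed $-1$. The eigenvalue zero has multiplicities $1,0,1,2$ at levels $0,1,2,3$.

The generalized kernel of $L_0^{\fk}$ is killed by the positive $\fk$ modes, since they would lower the eigenvalue to $-1$ or below. On it $L_0^{\fk}$ is then proportional to the Casimir, so it consists of singlets and equals the commutant. As a spectral subspace of a self-adjoint operator, it is non-degenerate and varies continuously with $\kappa$.

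At level three it is spanned by $\partial T$, of norm $2c>0$, and an orthogonal primary of non-zero norm. We can therefore normalize this primary $W$ to have two point coefficient $c/3$, continuously in $\kappa$. By continuity the correlators of $T$ and $W$ are those of $V$ for every $y>0$.

At the values of $y$ considered here the commutant is positive semi-definite, so $W$ is Hermitian. The form on the states generated by $T$ and $W$ is then the one given by the $G_L$. Every $G_L$ is thus positive semi-definite in cases (c) and (d), which completes the proof of the theorem.

\end{document}
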